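\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}

\def\Re{{\mathop{\rm Re}\,}}
\def\Im{{\mathop{\rm Im}\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\Cd}{\mathfrak C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left(#1,#2\right)_\rho}
\newcommand{\dx}{\,dx}

\begin{document}
\title{How Large Is the Ordering Error? The Sharp Rate $h^{1/2}$
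for the KdV Equation with Boundary Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{6in}
{\bf Abstract.}
The ordering error measures the effect of the nonlinearity on a
discretization error. K.~Liu introduced it for the weighted cubic Hermite
Galerkin approximation of the Korteweg--de Vries equation on an interval.
He bounded it, for all time, by $h^{1/6}$ times the square of the energy
norm of a small datum. We replace $h^{1/6}$ by $h^{1/2}$ and prove that
this rate is optimal on quasi-uniform meshes.
\par\smallskip
The upper bound has no logarithmic loss and controls the time-integrated
$H^1$ norm as well. On fine meshes it holds for all time on an explicit
ball, at every exponential rate below the optimal linear one. On bounded
time intervals it holds for real data of any size.
\par\smallskip
The lower bound holds for every mesh ratio greater than one. We construct
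meshes, as close to uniform as we wish, that trap two discrete waves in
exact $2:1$ resonance.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

The errors of linearization and of discretization are not independent.
A nonlinear term changes the error that a mesh produces. How large is
this change when only the energy of the wave is known?

We consider the Korteweg--de Vries (KdV) equation with boundary
dissipation,
\begin{equation}\label{eq:pde}
 u_t+u_{xxx}+uu_x=0,\qquad
 u(0,t)=u(L,t)=u_x(L,t)=0,\qquad u(x,0)=u_0(x).
\end{equation}
Its linearization has the solution $v$. The cubic Hermite Galerkin method
in $H=L^2((0,L),(L+x)\dx)$ gives approximations $u_h$ and $v_h$. Here $h$
is the largest element length, and the ratio of any two lengths is at
most $\kappa$. K.~Liu~\cite{Liu1} introduced the \emph{ordering error}
\[
 \Cd_h=(u-u_h)-(v-v_h).
\]
For $0<\nu<\lambda=3\pi^2/(4L^3)$ and small data he
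proved~\cite[Theorem~4.3]{Liu1}
\[
 \sup_{t\ge0}e^{\nu t}\norm{\Cd_h(t)}_H\le Ch^{1/6}\norm{u_0}_H^2 .
\]
The later papers~\cite{Liu2,Liu3} keep the exponent $1/6$ for data in
$H$. The order $h^2$ in~\cite{Liu3} requires three derivatives of the
datum. What is the true exponent on an energy ball?

It is $1/2$. Under the same hypotheses we prove
\begin{equation}\label{eq:headline}
 \sup_{t\ge0}e^{\nu t}\norm{\Cd_h(t)}_H
 +\norm{e^{\nu t}\partial_x\Cd_h}_{L^2(0,\infty;L^2)}
 \le Ch^{1/2}\norm{u_0}_H^2 .
\end{equation}
Conversely, for every $\kappa>1$ there are arbitrarily fine meshes and
arbitrarily small real data with
$\sup_t\norm{\Cd_h(t)}_H\ge ch^{1/2}\norm{u_0}_H^2$
(Theorem~\ref{thm:lower}). The upper bound needs no smallness in itself.
On fine meshes it holds along every solution of finite energy trajectory
norm, with a constant that depends on this norm
(Theorem~\ref{thm:upper}). It applies at once to the two-mesh sum
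$v_h+(u_{\hat h}-v_{\hat h})$ of~\cite{Liu1,Liu3}, whose error is
$(v-v_h)+\Cd_{\hat h}$.

The proof in~\cite{Liu1} uses dissipation. Ours also uses dispersion. The
main step is the linear estimate
\begin{equation}\label{eq:introlinear}
 \norm{v-v_h}_{L^2(0,\infty;L^\infty)}\le Ch^{1/2}\norm{u_0}_H .
\end{equation}
The exponent has a simple heuristic explanation. In this norm, Kato
smoothing bounds a wave of unit energy and spatial frequency $K$ by
$K^{-1/2}$. Dispersion improves the bound to $K^{-3/4}$. The scheme
resolves the frequencies up to $h^{-2/3}$, where $K^{-3/4}=h^{1/2}$. At
higher frequencies the discrete wave still follows the equation over
distances of order $h^{-2}K^{-3}$. Adding the estimates on intervals of
this length gives $h^{1/2}$ again, for each dyadic $K$ up to $h^{-1}$.
Different $K$ live on different time scales, so no logarithm appears.

The lower bound comes from trapping. A discrete wave confined to a
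bounded number of elements survives for a time of order $h^2$. During
this time it produces a quadratic source of size $h^{-3/2}$. If the
source resonates with a second confined wave, the result has size
$h^{1/2}$. We choose the element lengths so that this happens.

Several ideas come from earlier work. The weight goes back to the
multiplier method of Rosier~\cite{Rosier}. The mesh-uniform stability and
resolvent bounds, and the mild formula for $\Cd_h$, are
from~\cite{Liu1}. Lemma~\ref{lem:reconstruction} is a variant of the
elliptic reconstruction of Makridakis and Nochetto~\cite{MN}. For KdV
compare~\cite{KM}. Lemma~\ref{lem:maximal} follows the oscillatory
integral method of Kenig, Ponce and Vega~\cite{KPV}. Summation over
intervals of frequency-dependent length is familiar from Strichartz
estimates with loss~\cite{BGT,ST}. Ignat and Zuazua~\cite{IZ} used
dispersive estimates to obtain convergence rates for Schr\"odinger
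equations. Rates for rough solutions of KdV, for other schemes and
without boundary, are proved in~\cite{CLR,RS}.

Trapping of discrete waves by nonuniform meshes is studied
in~\cite{BMZ}. Castro and Zuazua~\cite{CZ} concentrate waves by
oscillating coefficients. Our construction belongs to the tradition of
von Neumann and Wigner~\cite{NW}, in which an oscillating perturbation is
adapted to the phase of a solution in order to create an eigenvalue.
See~\cite{JNW,LO}. We also have to make a cubic integral of two
eigenfunctions nonzero. For this we use the algebraic identity behind the
normal form of KdV~\cite{BIT}. The spurious modes of~\cite{Liu2} are of a
different kind. They belong to the unweighted scheme on uniform meshes.

Our lower bound does not cover exactly uniform meshes. For $\kappa=1$
the estimate \eqref{eq:headline} holds, but we do not determine the best
exponent. We also leave aside the pointwise-in-time estimates in $H^1$
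and $H^2$ of~\cite{Liu1}.

Section~\ref{sec:continuous} proves the dispersive estimates for the
continuous problem. Section~\ref{sec:discrete} proves
\eqref{eq:introlinear}. Section~\ref{sec:trapped} constructs the trapped
waves. Section~\ref{sec:ordering} states and proves the results on the
ordering error.

Constants $C,c>0$ depend only on $L$, $\kappa$ and $\nu$, unless another
dependence is indicated. Function spaces are complex. We write
$\langle t\rangle=(1+t^2)^{1/2}$.

\section{The continuous problem}\label{sec:continuous}

This section recalls the energy estimates. It then bounds the maximum
norm of an approximate solution whose time frequencies lie in one band.
The last subsection applies this bound to the solution of \eqref{eq:pde}.

\subsection{Energy and solutions}
Let $\rho=L+x$, $\ip fg=\int_0^Lf\bar g\rho\dx$ and
$|f|_1=\norm{f'}_2$, where $\norm\cdot_p$ is the norm of $L^p(0,L)$. Put
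\[
 V_2=\{f\in H^2:f(0)=f(L)=f'(L)=0\},\qquad
 A=-\partial_x^3,\qquad D(A)=H^3\cap V_2,
\]
and $\N(f)=-\frac12(f^2)'$. For $f\in V_2$ and $\psi\in H_0^1$ let
$b(f,\psi)=-\int_0^Lf''\overline{(\rho\psi)'}\dx$. Then
$\ip{Af}\psi=-b(f,\psi)$ for $f\in D(A)$, and
\begin{equation}\label{eq:energy}
 \D(f)^2:=2\Re b(f,f)=3|f|_1^2+L|f'(0)|^2,\qquad f\in V_2 .
\end{equation}
The operator $A$ is invertible and generates a semigroup with
$\norm{T(t)}\le e^{-\lambda t}$ on $H$. Moreover
$\norm{AT(t)}\le Ct^{-3/2}$ for $0<t\le1$, and the spectral bound
satisfies $-s(A)>8\lambda$~\cite[Proposition~2.1, Theorem~2.4,
Proposition~2.5]{Liu1}.

Let $V^*$ be the dual of $(H_0^1,|\cdot|_1)$ in the weighted pairing. Let
$L^2_\nu V$ have the norm $\norm{e^{\nu t}w}_{L^2(0,\infty;V)}$. Put
\[
 \E_{\nu,t}(w)=\sup_{0\le s<t}e^{\nu s}\norm{w(s)}_H
 +\Big(\int_0^te^{2\nu s}|w|_1^2\,ds\Big)^{1/2},\qquad
 \E_\nu=\E_{\nu,\infty},
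\]
and $\KK\sigma(t)=\int_0^tT(t-s)\sigma(s)\,ds$. For $0\le\nu<-s(A)$,
\begin{equation}\label{eq:forced}
 \E_\nu(T(\cdot)f+\KK\sigma)\le C(\norm f_H+\norm\sigma_{L^2_\nu V^*}).
\end{equation}
For $\nu<\lambda$ this follows from \eqref{eq:energy}. The general case
is~\cite[Proposition~3.9]{Liu1}.

A \emph{solution} of \eqref{eq:pde} on $[0,t_*)$ is a function in
$C([0,t_*);H)\cap L^2_{\rm loc}([0,t_*);H_0^1)$ with
$u=T(\cdot)u_0+\KK\N(u)$. We have $\norm{\N(u)}_H\le C|u|_1^2$ and
$\norm{g'}_{V^*}\le C\norm g_2$. Agmon's inequality
$\norm w_\infty^2\le2\norm w_2|w|_1$ on $H_0^1$ and the contraction
principle give a unique local solution for each datum.

\begin{lemma}[Bounds for the solution]\label{lem:solution}
Let $0\le\nu<-s(A)$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is $r>0$ such that $\E_\nu(u)\le C\norm{u_0}_H$ if
 $\norm{u_0}_H\le r$.
\item If $u_0$ is real and $\norm{u_0}_H\le R<9\pi/(2L)$, then
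 $\E_\nu(u)\le C_R\norm{u_0}_H$.
\item If $u_0$ is real, $\norm{u_0}_H\le R$ and $t_*<\infty$, then
 $\E_{0,t_*}(u)\le C_{R,t_*}\norm{u_0}_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by contraction from \eqref{eq:forced} and
$\norm{w\tilde w}_{L^2_\nu L^2}\le C\E_\nu(w)\E_\nu(\tilde w)$. A real
solution satisfies $\norm{u(t)}_2\le\norm{u_0}_2$, and so is global. It
also satisfies, in integrated form,
\[
 \frac d{dt}\norm u_H^2+3|u|_1^2\le\frac23\int_0^Lu^3\dx .
\]
The right side is at most $C|u|_1\norm{u_0}_H^2$. This gives (iii). As
in~\cite[Proposition~3.2]{Liu1}, it is also at most
$\frac{2L}{3\pi}\norm u_H|u|_1^2$. In case (ii) this term is absorbed.
The solution then decays exponentially and enters the ball of (i) at a
time bounded in terms of $R$.
\end{proof}

\subsection{The maximum norm in one frequency band}
Write $\norm w_{2,p}$ for the norm of $L^2(\R;L^p(0,L))$, and
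$\hat w(\tau)=\int e^{-i\tau t}w(t)\,dt$. Let $k=\tau^{1/3}$ be the real
cube root. We say that $w$ \emph{lies in the band $K$} if $\hat w$ is
supported in $K^3/16\le|\tau|\le16K^3$.

\begin{lemma}[Time frequency and gradient]\label{lem:gradient}
Let $|k|\ge1$, $y\in H_0^1$ and $i\tau y+y'''=g_0+g_2''$ on $(0,L)$, with
$g_0,g_2\in L^2$. Then
\[
 \norm y_2\le C|k|^{-1}(|y|_1+\norm{g_2}_2)+C|k|^{-3}\norm{g_0}_2 .
\]
\end{lemma}
\begin{proof}
Cut $y$ off near the ends and mollify, both at a scale comparable to
$1/|k|$. This gives $z\in C_c^\infty(0,L)$ with $\norm z_2\le C\norm y_2$,
$\norm{y-z}_2\le C|k|^{-1}|y|_1$ and $\norm{z''}_2\le C|k||y|_1$. Testing
the equation with $z$ gives
\[
 |k|^3\Big|\int y\bar z\Big|\le\norm{g_0}_2\norm z_2
 +(|y|_1+\norm{g_2}_2)\norm{z''}_2 .
\]
Insert this into $\norm y_2^2\le\norm y_2\norm{y-z}_2+|\int y\bar z|$.
\end{proof}

Let $U(x)$ be the unitary operator on $L^2(\R_t)$ with symbol
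$e^{ix\tau^{1/3}}$.

\begin{lemma}[A maximal estimate]\label{lem:maximal}
If $\varphi\in L^2(\R)$ lies in the band $K$ and $K\ell\ge1$, then
\[
 \Big\|\sup_{|x|\le\ell}|U(x)\varphi|\Big\|_{L^2(\R)}
 \le C(K\ell)^{1/4}\norm\varphi_{L^2(\R)} .
\]
\end{lemma}
\begin{proof}
By scaling let $K=1$. Fix a real $\chi_1\in C_c^\infty(\R\setminus\{0\})$
equal to one on the band, and a measurable $x(t)\in[-\ell,\ell]$. Let
$S\varphi(t)=(U(x(t))\chi_1(D_t)\varphi)(t)$. The kernel of $SS^*$ is
$W(t-t',x(t)-x(t'))$, where
\[
 W(t,x)=\frac1{2\pi}\int e^{i(t\tau+x\tau^{1/3})}\chi_1(\tau)^2\,d\tau .
\]
If $|x|\le c|t|$, integration by parts gives
$|W|\le C\langle t\rangle^{-2}$. Otherwise van der Corput's lemma gives
$|W|\le C\langle x\rangle^{-1/2}\le C\langle t\rangle^{-1/2}$. For
$|x|\le2\ell$ the second case requires $|t|\le C\ell$. Hence
$\int\sup_{|x|\le2\ell}|W(t,x)|\,dt\le C\ell^{1/2}$, and
$\norm{SS^*}\le C\ell^{1/2}$ by Schur's test.
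\end{proof}

\begin{proposition}[Approximate solutions in one band]\label{prop:band}
There is $K_0\ge256$, depending only on $L$, with the following property.
Let $K\ge K_0$, let $w\in L^2(\R;H_0^1)$ lie in the band $K$, and let
\[
 w_t+w_{xxx}=g_0+\partial_xg_1\qquad\text{on }\R\times(0,L).
\]
Then, for every $\ell\in[K^{-1},1]$,
\begin{equation}\label{eq:band}
 \norm w_{2,\infty}\le C(K/\ell)^{1/4}
 \Big\{\norm w_{2,2}
 +\ell\big(K^{-2}\norm{g_0}_{2,2}+K^{-1}\norm{g_1}_{2,2}\big)\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: three first-order equations.} Fix $\tau$ in the band. Put
$y=\hat w(\tau)$ and
$\beta=K^{-2}\norm{\hat g_0(\tau)}_2+K^{-1}\norm{\hat g_1(\tau)}_2$. The
cube roots of $-i\tau$ are $r_m=ike^{2\pi im/3}$, $m=0,\pm1$. Define
\[
 y_m=\frac13\Big(y+\frac{y'}{r_m}+\frac{y''-\hat g_1}{r_m^2}\Big).
\]
Then $y=y_0+y_1+y_{-1}$ and
\[
 y_m'=r_my_m+f_m,\qquad
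 f_m=\frac13\Big(\frac{\hat g_1}{r_m}+\frac{\hat g_0}{r_m^2}\Big),\qquad
 \norm{f_m}_2\le C\beta .
\]
Since $r_0$ is imaginary, for every $\ell'\in(0,1]$
\begin{equation}\label{eq:y0sup}
 \norm{y_0}_\infty\le C\ell'^{-1/2}(\norm{y_0}_2+\ell'\beta).
\end{equation}

\emph{Step 2: the boundary layers.} The roots $r_{\pm1}$ have real parts
of opposite signs and of modulus $\sqrt3|k|/2$. Solve each of these two
equations in its stable direction. The solution is a decaying exponential
plus a convolution. The convolution is at most $C\beta/K$ in $L^2$ and
$CK^{-1/2}\beta$ in $L^\infty$. For large $K$ the conditions
$y(0)=y(L)=0$ bound the amplitudes of both exponentials by
$C(\norm{y_0}_\infty+K^{-1/2}\beta)$. Hence
\begin{equation}\label{eq:layers}
 K^{1/2}\norm{y_{\pm1}}_2+K^{-1/2}\norm{y_{\pm1}'}_2
 \le C(\norm{y_0}_\infty+K^{-1/2}\beta).
\end{equation}
Use $y_0=y-y_1-y_{-1}$ and \eqref{eq:y0sup} with $\ell'=K_0/K$. For large
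$K_0$ the term $CK_0^{-1/2}\norm{y_0}_2$ is absorbed, and
\begin{equation}\label{eq:y0}
 \norm{y_0}_2\le C(\norm y_2+\beta/K)\le C(\norm y_2+\ell\beta).
\end{equation}
So the right side of \eqref{eq:layers} is at most
$C\ell^{-1/2}(\norm y_2+\ell\beta)$. Let $w_m$ and $F_m$ be the inverse
Fourier transforms of $y_m$ and $f_m$, extended by zero outside the band.
We have $\norm z_\infty\le C(K^{1/2}\norm z_2+K^{-1/2}\norm{z'}_2)$ and
$\ell^{-1/2}\le(K/\ell)^{1/4}$. By Plancherel's theorem,
$\norm{w_{\pm1}}_{2,\infty}$ is bounded by the right side of
\eqref{eq:band}.

\emph{Step 3: the oscillating part.} Divide $(0,L)$ into intervals $I$ of
length between $c\ell$ and $\ell$. For $x,x_0\in I$,
\[
 w_0(x,\cdot)=U(x-x_0)w_0(x_0,\cdot)+\int_{x_0}^xU(x-s)F_0(s,\cdot)\,ds .
\]
Apply Lemma~\ref{lem:maximal} and Minkowski's inequality, and average
over $x_0$. We obtain
\[
 \norm{w_0}_{L^2(\R;L^\infty(I))}\le C(K\ell)^{1/4}
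 \big(\ell^{-1/2}\norm{w_0}_{L^2(\R\times I)}
 +\ell^{1/2}\norm{F_0}_{L^2(\R\times I)}\big).
\]
Square, sum over $I$, and use \eqref{eq:y0}.
\end{proof}

From now on $K$ runs through the powers of two, and $K_0$ is one of them.
Fix a smooth $\chi\ge0$ supported in $1/8\le|\tau|\le8$ with
$\sum_K\chi(\tau/K^3)=1$ for $\tau\ne0$. Let $P_K=\chi(D_t/K^3)$. It is
the convolution with $\varphi_K(t)=K^3\varphi(K^3t)$, where $\varphi$ is
a Schwartz function.

\subsection{High frequencies of the solution}
For $Q\ge1$ let $J_Q=Q(Q-A)^{-1}$. This is a contraction on $H$ that
commutes with $T(t)$.

\begin{proposition}[A gain of three quarters of a derivative]\label{prop:high}
Let $0\le\nu<-s(A)$. Let $u$ be a solution on $[0,t_*)$ with
$M=\E_{\nu,t_*}(u)<\infty$. Then
\begin{equation}\label{eq:high}
 \norm{e^{\nu t}(I-J_Q)u}_{L^2(0,t_*;L^\infty)}\le CQ^{-1/4}(M+M^2).
\end{equation}
\end{proposition}
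\begin{proof}
Since $\int_0^{t_*}e^{\nu s}\norm{\N(u)}_H\,ds\le CM^2$, Minkowski's
inequality reduces the claim to
\[
 \norm{T(\cdot)(I-J_Q)f}_{L^2_\nu L^\infty}\le CQ^{-1/4}\norm f_H .
\]
It suffices to take $\nu=0$. Indeed, we then apply the estimate to
$T(n)f$ on each interval $(n,n+1)$, and
$\sum_ne^{2\nu n}\norm{T(n)f}_H^2\le C\norm f_H^2$ by \eqref{eq:forced}.

Let $\norm f_H=1$ and $\check f(x)=f(L-x)$. Put $z(t)=T(t)f$ for $t\ge0$,
and $z(x,t)=(T(-t)\check f)(L-x)$ for $t<0$. Then $z$ is continuous in
$H$, its norm in $L^2(\R;H_0^1)$ is at most $C$, and $z_t+z_{xxx}=0$ on
$\R\times(0,L)$. For $t\ge0$,
\[
 T(t)(I-J_Q)f=z(t)-Q\int_0^\infty e^{-Qs}z(t+s)\,ds=m(D_t)z(t),\qquad
 m(\tau)=\frac{-i\tau}{Q-i\tau}.
\]
Lemma~\ref{lem:gradient} and Proposition~\ref{prop:band} with $\ell=1$
give
\[
 \norm{P_Km(D_t)z}_{2,\infty}\le C\min\{1,K^3/Q\}K^{-3/4},\qquad K\ge K_0 .
\]
The sum of these bounds is at most $CQ^{-1/4}$. The frequencies below
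$K_0$ contribute at most $C/Q$, by the embedding $H_0^1\subset L^\infty$.
\end{proof}

\section{The weighted scheme and its linear error}\label{sec:discrete}

This section recalls the scheme and writes the discrete linear flow as a
perturbation of the continuous equation. Its main result is
Theorem~\ref{thm:linear}.

\subsection{The scheme}
A mesh of $(0,L)$ has largest element length $h\le\min\{1,L\}$ and
smallest element length at least $h/\kappa$. Let $X_h$ consist of the
$C^1$ piecewise cubics in $V_2$. Let $\Pi_h$ be the $H$-orthogonal
projection onto $X_h$, and $I_h$ the Hermite interpolant. Define $A_h$ by
$\ip{A_hy}\psi=-b(y,\psi)$ for $y,\psi\in X_h$, and put
$T_h(t)=e^{tA_h}$. The discrete solutions are given by
\[
 \partial_tu_h=A_hu_h+\Pi_h\N(u_h),\qquad u_h(0)=\Pi_hu_0,\qquad
 v_h=T_h(\cdot)\Pi_hu_0 .
\]
Put $\KK_h\sigma(t)=\int_0^tT_h(t-s)\Pi_h\sigma(s)\,ds$ and
$L_h(t)=T_h(t)\Pi_h-T(t)$. A bullet stands for either the continuous or
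the discrete object.

We use the standard inverse and approximation
estimates~\cite{Ciarlet},~\cite[Lemma~3.1]{Liu1}. For $w\in V_2\cap H^s$,
$s=2,3,4$, both $w-\Pi_hw$ and $w-I_hw$ are at most
$Ch^{s-j}\norm w_{H^s}$ in $H^j$, $j\le2$. For $w\in H_0^1$ we have
$\norm{w-\Pi_hw}_2\le Ch|w|_1$. Let
$\norm r_{-1,h}=\sup_{\psi\in X_h}|\ip r\psi|/|\psi|_1$. The residual
$d_h(w)=\Pi_hAw-A_h\Pi_hw$ satisfies
$\ip{d_h(w)}\psi=-b(w-\Pi_hw,\psi)$. Hence
\begin{equation}\label{eq:residual}
 \norm{d_h(w)}_{-1,h}\le Ch^{s-2}\norm w_{H^s},\qquad
 w\in D(A)\cap H^s,\quad s=3,4 .
\end{equation}

By \eqref{eq:energy}, the estimate \eqref{eq:forced} holds for $T_h$ and
$\KK_h$ if $0\le\nu<\lambda$, with $\norm\cdot_{-1,h}$ as the spatial
norm of the source. For each $\nu<-s(A)$ it holds if $h\le h_\nu$, where
$h_\nu>0$ depends only on $L,\kappa,\nu$~\cite[Proposition~3.9]{Liu1}. In
either case we call $\nu$ \emph{admissible} for the mesh.

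The resolvents $R_\bullet=(i\tau-A_\bullet)^{-1}$ satisfy
$\norm{R_\bullet}_{H\to H}\le C\langle\tau\rangle^{-2/3}$, uniformly in
the mesh~\cite[Theorem~3.5]{Liu1}. By \eqref{eq:energy},
$\frac32|R_hr|_1^2\le\norm r_H\norm{R_hr}_H$, and the same holds for
$R_h^*$. By duality we obtain, for $r\in X_h$,
\begin{equation}\label{eq:resolvent}
 |R_hr|_1\le C\langle\tau\rangle^{-1/3}\norm r_H,\qquad
 \norm{R_hr}_H\le C\langle\tau\rangle^{-1/3}\norm r_{-1,h}.
\end{equation}

The case $\sigma=0$ of the next lemma is in~\cite[Lemma~4.8]{Liu1}.

\begin{lemma}[Smooth data and sources]\label{lem:smooth}
Let $\nu$ be admissible, $f\in D(A)$ and $\sigma\in L^2_\nu D(A)$. Then
\[
 \E_\nu\big(L_h(\cdot)f+(\KK_h-\KK)\sigma\big)
 \le Ch^2\big(\norm{Af}_H+\norm\sigma_{L^2_\nu H^2}\big).
\]
\end{lemma}
\begin{proof}
Let $y=T(\cdot)f+\KK\sigma$ and $y_h=T_h(\cdot)\Pi_hf+\KK_h\sigma$. Since
$\norm{A\sigma}_{V^*}\le C\norm{\sigma''}_2$, \eqref{eq:forced} bounds
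$\E_\nu(Ay)$ by $C(\norm{Af}_H+\norm\sigma_{L^2_\nu H^2})$. Moreover
$\norm y_{H^4}\le C|Ay|_1$. The function $\Xi=\Pi_hy-y_h$ solves
$\Xi_t=A_h\Xi+d_h(y)$, $\Xi(0)=0$. So
$\E_\nu(\Xi)\le Ch^2\E_\nu(Ay)$ by \eqref{eq:residual}. Finally,
$\E_\nu(y-\Pi_hy)\le Ch^3\E_\nu(Ay)$.
\end{proof}

\subsection{A reconstruction}

\begin{lemma}[The defect is a fourth derivative]\label{lem:reconstruction}
There is a linear map $\mathcal G_h:X_h\to H_0^2$ such that, in the sense
of distributions on $(0,L)$,
\[
 A_hy+y'''=(\mathcal G_hy)'''',\qquad
 \norm{(\mathcal G_hy)^{(j)}}_2\le Ch^{2-j}|y|_1,\quad j=0,1,2 .
\]
\end{lemma}
\begin{proof}
For $\psi\in H_0^2$ put $\phi=\psi/\rho$. The action of $A_hy+y'''$ on
$\bar\psi$ is
\[
 \Lambda(\psi)=\ip{A_hy}\phi+b(y,\phi)
 =\ip{A_hy}{\phi-I_h\phi}+b(y,\phi-I_h\phi).
\]
The inverse estimates give $\norm{A_hy}_H\le Ch^{-2}|y|_1$ and
$\norm{y''}_2\le Ch^{-1}|y|_1$. Hence
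$|\Lambda(\psi)|\le Ch^{s-2}|y|_1\norm\psi_{H^s}$ for $s=2,4$. Define
$G=\mathcal G_hy\in H_0^2$ by $\int G''\bar\psi''=\Lambda(\psi)$ for all
$\psi\in H_0^2$. The choice $\psi=G$ gives the bound for $j=2$. The
solution $\psi\in H_0^2$ of $\psi''''=G$ gives the bound for $j=0$.
Finally, $\norm{G'}_2^2\le\norm G_2\norm{G''}_2$.
\end{proof}

\subsection{The linear error in the maximum norm}

\begin{theorem}[The linear error]\label{thm:linear}
If $\nu$ is admissible, then
\[
 \norm{L_h(\cdot)f}_{L^2_\nu L^\infty}\le Ch^{1/2}\norm f_H,\qquad f\in H .
\]
\end{theorem}
\begin{proof}
Steps 1--4 treat $\nu=0$. By density let $f\in D(A)$, $\norm f_H=1$. We
may assume $h^{-2/3}\ge K_0$, since otherwise \eqref{eq:forced} suffices.

\emph{Step 1: the equation for the error.} Extend $v=T(\cdot)f$ and
$v_h=T_h(\cdot)\Pi_hf$ by zero to $t<0$. Put
\[
 G=\mathcal G_hv_h,\qquad w=v-v_h+G_x\in L^2(\R;H_0^1).
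\]
By Lemma~\ref{lem:reconstruction} and Agmon's inequality,
$\norm{G_x}_{2,\infty}\le Ch^{1/2}$. It remains to bound $w$. For
$\psi\in H_0^1$ and $\phi=\psi/\rho$ we have
$|\int(f-\Pi_hf)\bar\psi|=|\ip f{\phi-\Pi_h\phi}|\le Ch|\psi|_1$. Hence
$f-\Pi_hf=q'$ with $\norm q_2\le Ch$. It follows that
\begin{equation}\label{eq:weq}
 w_t+w_{xxx}=g_x,\qquad \hat g=q+i\tau\,\mathcal G_h\hat v_h,\qquad
 \norm{\hat g}_2\le Ch+Ch^2|\tau||\hat v_h|_1 .
\end{equation}
Put $w_K=P_Kw$ and $g_K=P_Kg$. Let
$\Omega_K=\{K^3/8\le|\tau|\le8K^3\}$ and
\[
 d_K^2=K^{-1/2}+\int_{\Omega_K}\big(\D(\hat v)^2+\D(\hat v_h)^2\big)\,d\tau,
 \qquad K\ge K_0 .
\]
The energy identity and Plancherel's theorem give $\sum_Kd_K^2\le C$.
Apply Lemma~\ref{lem:gradient} to $\hat v$, and to $\hat v_h$ with
$g_2=\hat G''$. We obtain
\begin{equation}\label{eq:vK}
 \norm{\hat v_\bullet}_{L^2(\Omega_K;H)}\le Cd_K/K .
\end{equation}
For $y\in X_h$, $\norm{(\mathcal G_hy)'}_2\le Ch|y|_1\le C\norm y_2$.
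Therefore
\begin{equation}\label{eq:wpoint}
 \norm{w_K(t)}_2\le C(\norm{P_Kv(t)}_H+\norm{P_Kv_h(t)}_H).
\end{equation}

\emph{Step 2: very high and low frequencies.} By \eqref{eq:vK} and
\eqref{eq:wpoint}, the sum of the $w_K$ with $K>h^{-1}$ is at most $Ch$ in
$L^2_tL^2_x$. It is bounded in $L^2_tH_0^1$. By Agmon's inequality it is
at most $Ch^{1/2}$ in $L^2_tL^\infty_x$.

Next, $\Pi_h\hat v-\hat v_h=R_hd_h(\hat v)$ and
$\hat v=-A^{-1}f+i\tau A^{-1}\hat v$. Use \eqref{eq:residual} with $s=3$
for the first summand and with $s=4$ for the second. With
\eqref{eq:resolvent} we get
\[
 \norm{\hat w}_2\le C\langle\tau\rangle^{-1/3}(h+h^2|\tau||\hat v|_1)
 +Ch(|\hat v|_1+|\hat v_h|_1).
\]
So the sum of the $w_K$ with $K<K_0$ is at most $Ch$ in $L^2_tL^2_x$, and
Agmon's inequality applies again. For $K_0\le K\le h^{-2/3}$ this bound
and \eqref{eq:weq} give $\norm{w_K}_{2,2}\le ChK^{1/2}$ and
$\norm{g_K}_{2,2}\le ChK^{3/2}$. By \eqref{eq:band} with $\ell=1$,
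$\norm{w_K}_{2,\infty}\le ChK^{3/4}$. The sum over these $K$ is at most
$Ch^{1/2}$.

\emph{Step 3: one intermediate frequency.} Let $h^{-2/3}<K\le h^{-1}$.
Put $\gamma=h^2K^3\in(1,K]$ and $\delta_K=d_K+\gamma^{-1/2}$. In this
range $\sum\delta_K^2\le C$. We claim that
\begin{align}
 \norm{w_K}_{2,\infty}+\norm{K^2t\,w_K}_{2,\infty}
 &\le Ch^{1/2}\delta_K,\label{eq:late}\\
 \norm{w_K}_{L^2(|t|\le\mu^{-1}K^{-2};L^\infty)}
 &\le Ch^{1/2}\mu^{-1/4}\delta_K,\qquad 1\le\mu\le(hK)^{-1}.
 \label{eq:early}
\end{align}

We have $\partial_\tau\hat v_\bullet=-iR_\bullet\hat v_\bullet$. On
$\Omega_K$ the resolvent bounds give
$\norm{\partial_\tau\hat v_\bullet}_H\le CK^{-2}\norm{\hat v_\bullet}_H$
and $|\partial_\tau\hat v_h|_1\le CK^{-1}\norm{\hat v_h}_H$. A derivative
of the cutoff produces a factor $K^{-3}$. Hence
\eqref{eq:weq}--\eqref{eq:wpoint} yield
\[
 \norm{w_K}_{2,2}+\norm{K^2t\,w_K}_{2,2}\le C\delta_K/K,\qquad
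 \norm{g_K}_{2,2}+\norm{K^2t\,g_K}_{2,2}\le C\gamma\delta_K .
\]
Apply \eqref{eq:band} with $\ell=1/\gamma$ to $w_K$ and to $K^2t\,w_K$.
In the second case $g_0=K^2w_K$. Since $(K\gamma)^{1/4}=h^{1/2}K$, this
proves \eqref{eq:late}.

For \eqref{eq:early} let $y=P_Kv_\bullet$. Then
$y(t)=\int_{-\infty}^t\varphi_K(s)T_\bullet(t-s)v_\bullet(0)\,ds$. So
$\norm{y(t)}_H\le C$ for all $t$, and
$\norm{y(t)}_H\le C\langle K^3t\rangle^{-1}$ for $t\le0$. For $t>0$ the
energy identity on $(t,\infty)$ gives
\[
 \norm{y(t)}_H^2\le\int_t^\infty\D(y)^2\,ds+C\int_t^\infty|\varphi_K|\,ds
 \le Cd_K^2+C\langle K^3t\rangle^{-2}.
\]
Thus $\norm{w_K(t)}_2\le C(d_K+\langle K^3t\rangle^{-1})$ on $\R$. Fix a
Schwartz function $\theta$ with $|\theta|\ge1$ on $[-1,1]$ and with
$\hat\theta$ supported in $[-1,1]$. Put $S=\mu^{-1}K^{-2}$. Then
$S^{-1}\le K/h\le K^{5/2}\le K^3/16$, so $\theta(t/S)w_K$ lies in the band
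$K$. Since $d_K\ge K^{-1/4}$,
\[
 \norm{\theta(t/S)w_K}_{2,2}+\norm{\theta'(t/S)w_K}_{2,2}
 \le C(S^{1/2}d_K+K^{-3/2})\le C\mu^{-1/2}d_K/K .
\]
Apply \eqref{eq:band} to $\theta(t/S)w_K$, with
$g_0=S^{-1}\theta'(t/S)w_K$, $g_1=\theta(t/S)g_K$ and
$\ell=(\gamma\mu)^{-1}\ge K^{-1}$. The expression in braces is at most
$C\mu^{-1/2}\delta_K/K$, and $(K/\ell)^{1/4}=h^{1/2}K\mu^{1/4}$. This
proves \eqref{eq:early}.

\emph{Step 4: summation.} Let $K\le K'$ be intermediate frequencies, and
$\mu=K'/K$. Split the time axis at
$|t|=(KK')^{-1}=\mu^{-1}K^{-2}=\mu K'^{-2}$. For small $|t|$ use
\eqref{eq:early} for $K$. For large $|t|$ use the weighted bound in
\eqref{eq:late} for $K'$. The Cauchy--Schwarz inequality gives
\[
 \int_\R\norm{w_K(t)}_\infty\norm{w_{K'}(t)}_\infty\,dt
 \le Ch(K/K')^{1/4}\delta_K\delta_{K'} .
\]
By Schur's test the sum over $K,K'$ is at most $Ch$. This completes the
case $\nu=0$.

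\emph{Step 5: the exponential weight.} By the case $\nu=0$ there is
$s\in(1/2,1)$ with $\norm{L_h(s)f}_H\le Ch^{1/2}$. For $t\ge0$,
\[
 L_h(s+t)f=T_h(t)\Pi_hL_h(s)f+L_h(t)T(s)f .
\]
The first term has $\E_\nu$ norm at most $Ch^{1/2}$. The second has
$\E_\nu$ norm at most $Ch^2\norm{AT(s)f}_H\le Ch^2$, by
Lemma~\ref{lem:smooth}. The norm $\E_\nu$ dominates that of
$L^2_\nu L^\infty$, and the weight is bounded on $(0,s)$.
\end{proof}

\section{Trapped waves on nearly uniform meshes}\label{sec:trapped}

This section concerns the scheme at the scale of the mesh. At this scale
the interval becomes the real line and the weight becomes constant. A
mesh is a sequence $\mathbf s\in[1,\kappa]^{\mathbb Z}$, with nodes
$\xi_0=0$ and $\xi_{j+1}=\xi_j+s_j$.

\begin{proposition}[Two trapped waves in resonance]\label{prop:trapped}
For every $\kappa>1$ there are a mesh, a number $\omega>0$ and $C^1$
piecewise cubics $\phi,\tilde\phi$ with the following properties. Both
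functions decay exponentially, together with their first two derivatives.
For every compactly supported $C^1$ piecewise cubic $\psi$,
\begin{equation}\label{eq:eigen}
 \int_\R\phi''\bar\psi'=i\omega\int_\R\phi\bar\psi,\qquad
 \int_\R\tilde\phi''\bar\psi'=2i\omega\int_\R\tilde\phi\bar\psi .
\end{equation}
Moreover, $\Gamma:=\int_\R(\phi^2)'\,\overline{\tilde\phi}\ne0$.
\end{proposition}

The proof occupies the rest of this section. We take $\omega=k^3$ with
small $k>0$. All constants in $O(\cdot)$ depend only on $\kappa$.

\subsection{Waves on an arbitrary mesh}
A \emph{wave} of frequency $\omega$ is a piecewise quintic
$\Psi\in C^3(\R)$ such that
\[
 a=\Psi'''+i\omega\Psi
\]
is orthogonal to the affine functions on each element. Then
$\phi=\Psi''$ satisfies the first equation in \eqref{eq:eigen}. Indeed,
$\psi''$ is piecewise affine, so
\[
 \int\phi''\bar\psi'=-\int(a-i\omega\Psi)\bar\psi''=i\omega\int\phi\bar\psi .
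\]
With $r_m=ike^{2\pi im/3}$, $m=0,\pm1$, put
$y_m=\frac\omega3(\Psi+\Psi'/r_m+\Psi''/r_m^2)$. Then
\begin{equation}\label{eq:ym}
 \omega\Psi^{(l)}=\sum_mr_m^ly_m\quad(l=0,1,2),\qquad
 y_m'=r_my_m+\frac\omega{3r_m^2}a .
\end{equation}
The state at a node is $Z_j=(y_0,a,y_1,y_{-1})(\xi_j)$. We write
$p_j=y_0(\xi_j)$ and $a_j=a(\xi_j)$.

On the element $[\xi_j,\xi_{j+1}]$ let $\zeta\in[-1,1]$ be the affine
coordinate, and put
\[
 \sL=\tfrac12(3\zeta^2-1),\qquad \sQ=\tfrac1{32}s_j^2(1-\zeta^2)^2 .
\]
Primes still denote derivatives in $x$. Then $\sQ''=\sL$, and $\sQ,\sQ'$
vanish at both ends. Over the element,
\begin{equation}\label{eq:moments}
 \int\sQ=\frac{s_j^3}{60},\qquad
 \int\sQ'^2=-\int\sL\sQ=\frac{s_j^3}{210},\qquad
 \int\sL\sQ'^2=0 .
\end{equation}

\begin{lemma}[Passage through one element]\label{lem:element}
For small $k$, the state at one node determines a unique wave. On the
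$j$-th element, $a=a_j\sL+O(k^2|Z_j|)$. Moreover,
\begin{align}
 y_m(\xi_{j+1})&=e^{r_ms_j}y_m(\xi_j)+O(k^3|Z_j|),\label{eq:ystep}\\
 a_{j+1}&=a_j+\omega s_j^3\Big(\frac1{60}\sum_my_m(\xi_j)
 -\frac i{210}a_j\Big)+O(k^4|Z_j|).\label{eq:astep}
\end{align}
The flux
$\mathcal F=\omega^2|\Psi|^2+2\omega\Im(\Psi''\bar\Psi')-|a|^2$ has the
same value at all nodes.
\end{lemma}
\begin{proof}
On the element, $\Psi'''$ is quadratic and $a$ is orthogonal to the
affine functions. So $a$ is a multiple of $\sL$, up to
$O(\omega\norm{\Psi''}_\infty)$. Evaluation at $\xi_j$ gives
$a=a_j\sL+O(\omega\norm{\Psi''}_\infty)$. By \eqref{eq:ym},
\[
 \omega\norm{\Psi''}_\infty\le Ck^2\max_m\norm{y_m}_\infty
 \le Ck^2(|Z_j|+k\norm a_\infty).
\]
Absorption gives the expansion of $a$. In particular $Z_j=0$ forces
$\Psi=0$ on the element. Six linear conditions on a quintic thus have
only the trivial solution, which gives existence and uniqueness. The same
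argument works from the right end.

By orthogonality, $\int e^{r_m(\xi_{j+1}-x)}a\dx=O(k^2|Z_j|)$. This gives
\eqref{eq:ystep}. Since $\sL'$ and $\Psi''''$ are affine,
\[
 a_{j+1}-a_j=\int a'\sL=i\omega\int\Psi'\sL=i\omega\int\Psi'''\sQ
 =\omega\int(\omega\Psi+ia)\sQ .
\]
Here $\omega\Psi=\sum_my_m(\xi_j)+O(k|Z_j|)$, and \eqref{eq:moments}
gives \eqref{eq:astep}. Finally,
$\mathcal F'=-2\Re(a\overline{\Psi''''})$ has integral zero over each
element.
\end{proof}

\begin{lemma}[A wave without flux]\label{lem:noflux}
For small $k$ one can assign to each mesh a wave with $a_j\ne0$ for all
$j$ and
\begin{equation}\label{eq:noflux}
 y_{\pm1}(\xi_j)=O(k^2|a_j|),\qquad |p_j/a_j|=3^{-1/2}+O(k^2).
\end{equation}
Each $Z_j$ depends continuously on $\mathbf s$ in the product topology.
Moreover,
\begin{equation}\label{eq:ratios}
 \frac{p_{j+1}}{p_j}=e^{iks_j}+O(k^3),\qquad
 \frac{a_{j+1}}{a_j}=1+\omega s_j^3\Big(\frac{p_j}{60a_j}-\frac i{210}\Big)
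 +O(k^4).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:element}, $Z_{j+1}=(D_j+E_j)Z_j$. Here
$D_j=\operatorname{diag}(e^{iks_j},1,e^{r_1s_j},e^{r_{-1}s_j})$, and
$E_j=O(k^3)$ is continuous in $s_j$. Call a wave \emph{tame} if
$\sup_je^{-k|j|/2}|Z_j|<\infty$. Fix an index $n$, and recall that
$\Re r_{\pm1}=\mp\sqrt3k/2$. The tame waves are the solutions of the
variation of constants formula in which the first two components are
summed from $n$, the third from $-\infty$ and the fourth from $+\infty$.
In the norm $\sup_je^{-k|j-n|/2}|Z_j|$ the summation has norm
$O(k^{-1})$. So the term containing $E_j$ has norm $O(k^2)$. By the
contraction principle, each value of $(p_n,a_n)$ belongs to exactly one
tame wave, and
\[
 |y_{\pm1}(\xi_n)|\le Ck^2(|p_n|+|a_n|).
\]
This holds for every $n$. The tame wave with given $(p_0,a_0)$ depends
continuously on $\mathbf s$. Indeed, along a pointwise convergent
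sequence of meshes the weighted bounds are uniform. Every pointwise limit
point is then a tame wave with the same $(p_0,a_0)$, and this wave is
unique.

By \eqref{eq:ym}, a tame wave has flux
$3|p_n|^2-|a_n|^2+O(k^2)(|p_n|^2+|a_n|^2)$ at every node. Take $a_0=1$
and $p_0$ real. The flux is then a real quadratic polynomial in $p_0$,
with a unique positive root. Choose this root. It is continuous in
$\mathbf s$. The flux now vanishes at all nodes, and $(p_n,a_n)\ne0$
because the wave is nonzero. This gives \eqref{eq:noflux}. Then
\eqref{eq:ratios} follows from \eqref{eq:ystep} and \eqref{eq:astep}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trapped}}
Let $\Psi$ and $\tilde\Psi$ be the waves of Lemma~\ref{lem:noflux} for
the frequencies $\omega$ and $2\omega$. For $\tilde\Psi$ the number $k$
is replaced by $\mu k$, where $\mu=2^{1/3}$. Put $\phi=\Psi''$ and
$\tilde\phi=\tilde\Psi''$.

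\emph{Step 1: the mesh.} Define the phases
\[
 \alpha_j=\arg(p_j/a_j),\qquad \tilde\alpha_j=\arg(\tilde p_j/\tilde a_j),
 \qquad \vartheta_j=\arg(p_j^2/\tilde a_j).
\]
Let $\sigma=(1+\kappa^2)/2$ and $0<\epsilon\le\min\{1,(\sigma-1)/3\}$.
Let $\iota_j=1$ for $j\ge0$ and $\iota_j=-1$ for $j<0$. We require
\begin{equation}\label{eq:feedback}
 s_j^2=\sigma+\epsilon\cos\vartheta_j
 -\epsilon^2\iota_j(\cos\alpha_j+\cos\tilde\alpha_j),\qquad j\in\mathbb Z .
\end{equation}
The square root of the right side defines a continuous map of the compact
convex set $[1,\kappa]^{\mathbb Z}$ into itself. By the
Schauder--Tychonoff theorem it has a fixed point. We use this mesh. The
number $\epsilon$ will be small, and $k$ will be much smaller than
$\epsilon^2$.

\emph{Step 2: averaging.} Say that a sequence of phases $\theta_j$ has
\emph{speed} $\varsigma$ if
\[
 e^{i\theta_{j+1}}-e^{i\theta_j}=i\varsigma ks_je^{i\theta_j}+O(k^2).
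\]
Speeds add. By \eqref{eq:ratios}, the phases of
$a_j,\tilde a_j,p_j,\tilde p_j$ have the speeds $0,0,1,\mu$. So
$\alpha_j,\tilde\alpha_j,\vartheta_j$ have the speeds $1,\mu,2$. Only
finitely many speeds occur below. If $\varsigma\ne0$, telescoping gives
\begin{equation}\label{eq:average}
 \sum_{n\le j<n'}s_je^{i\theta_j}=O\big(k^{-1}+k(n'-n)\big),\qquad
 \sum_{j\in\mathbb Z}s_jm_je^{i\theta_j}=O(k)\sum_{j\in\mathbb Z}m_j .
\end{equation}
The second formula holds for any summable positive weights with
$m_{j+1}=m_j(1+O(k^3))$.

\emph{Step 3: decay.} By \eqref{eq:noflux} and \eqref{eq:ratios},
\[
 \log|a_{j+1}|-\log|a_j|=\frac{\omega}{60\sqrt3}\,s_j^3\cos\alpha_j+O(k^4).
\]
By \eqref{eq:feedback}, $s_j^2\cos\alpha_j$ equals $-\epsilon^2\iota_j/2$
plus terms of the nonzero speeds $\pm1$, $\pm2$, $\pm3$, $\pm1\pm\mu$.
Their coefficients are bounded and are constant on each side of $j=0$. By
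\eqref{eq:average},
\[
 \log|a_j|=-\frac{\epsilon^2k^3}{120\sqrt3}|\xi_j|+O(k^2+k^4|j|).
\]
For $k\ll\epsilon^2$ this is exponential decay in both directions. The
same argument applies to $\tilde a_j$, with the speeds $\pm\mu$,
$\pm2\mu$, $\pm\mu\pm1$, $\pm\mu\pm2$. Hence $\Psi$, $\tilde\Psi$ and
their piecewise derivatives decay exponentially.

\emph{Step 4: an identity for $\Gamma$.} Since $\Psi''''+i\omega\Psi'=a'$,
\[
 (\partial_x^3+2i\omega)(\Psi'^2)=2\Psi'a'+3(\phi^2)' .
\]
Multiply by $\overline{\tilde\phi}$ and integrate by parts. This gives
\[
 3\Gamma=-\int(\Psi'^2)''\,\overline{\tilde a}
 +2\int a\,(\Psi'\overline{\tilde\phi})' .
\]
Expand the derivatives, and insert $\Psi'''=a-i\omega\Psi$ and
$\tilde\Psi'''=\tilde a-2i\omega\tilde\Psi$. The terms containing
$a\overline{\tilde a}$ cancel, and
\begin{equation}\label{eq:Gamma}
 \frac32\Gamma=\int_\R(\overline{\tilde a}F_1+aF_2),\qquad
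 F_1=i\omega\Psi\Psi'-\Psi''^2,\qquad
 F_2=\Psi''\overline{\tilde\Psi''}+2i\omega\Psi'\overline{\tilde\Psi}.
\end{equation}

\emph{Step 5: one element.} By homogeneity we may normalize
$|a_j|=|\tilde a_j|=1$ on a given element. Write
$\Psi=\Psi_{\rm o}+\Psi_{\rm c}$, where
$\omega\Psi_{\rm o}=\sum_my_m(\xi_j)e^{r_m(x-\xi_j)}$. Then
$\Psi_{\rm c}'''+i\omega\Psi_{\rm c}=a$, with zero Cauchy data at
$\xi_j$. By Lemmas~\ref{lem:element} and~\ref{lem:noflux}, for
$0\le l\le4$,
\begin{gather*}
 \Psi_{\rm o}^{(l)}=i^lk^{l-3}(p_j+O(k)),\\
 \Psi_{\rm c}=O(1),\qquad
 \Psi_{\rm c}'=a_j\sQ+O(k^2),\qquad \Psi_{\rm c}''=a_j\sQ'+O(k^2).
\end{gather*}
The same formulas hold for $\tilde\Psi$, with $\mu k$ in place of $k$.
Also $\Psi''',\Psi''''=O(1)$, so $F_1'',F_2''=O(k^{-1})$. The functions
$a-a_j\sL$ and $\tilde a-\tilde a_j\sL$ are $O(k^2)$ and orthogonal to
the affine functions. We may therefore replace $a$ and $\tilde a$ in
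\eqref{eq:Gamma} by $a_j\sL$ and $\tilde a_j\sL$, with an error $O(k)$.

Expand $F_1$ and $F_2$. For products of two parts with index ${\rm o}$
use $\int\sL F=\int\sQ F''$. In $F_1$ this gives $F''=8p_j^2+O(k)$. For
mixed products use \eqref{eq:moments} and
$\int\sL\sQ'F=-\frac12\int\sQ'^2F'$. Products of two parts with index
${\rm c}$ contribute $O(k)$, because $\int\sL\sQ'^2=0$. The result is
\begin{align*}
 \int\sL F_1&=s_j^3\Big(\frac2{15}p_j^2-\frac i{105}p_ja_j\Big)+O(k),\\
 \int\sL F_2&=s_j^3\Big(\frac{(\mu-1)^3}{60\mu}p_j\overline{\tilde p_j}
 +\frac i{420}p_j\overline{\tilde a_j}
 -\frac i{140}a_j\overline{\tilde p_j}\Big)+O(k).
\end{align*}

\emph{Step 6: summation.} Put $m_j=|a_j|^2|\tilde a_j|$. With absolute
constants $c_1,c_2,c_3$, Step~5 gives
\[
 \frac32\Gamma=\sum_js_j^3\Big(\frac2{15}p_j^2\overline{\tilde a_j}
 +c_1a_jp_j\overline{\tilde a_j}+c_2a_jp_j\overline{\tilde p_j}
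 +c_3a_j^2\overline{\tilde p_j}\Big)+O(k)\sum_jm_j .
\]
The phases of the four monomials have the speeds $2$, $1$, $1-\mu$ and
$-\mu$. Their moduli are comparable to $m_j$ and are admissible weights
in \eqref{eq:average}. Insert \eqref{eq:feedback} for $s_j^2$. The terms
with the factor $\epsilon^2$ contribute $O(\epsilon^2)\sum m_j$. Among
the others, only the product of $\frac\epsilon2e^{-i\vartheta_j}$ with
the first monomial has speed zero. Since
$|p_j|^2=|a_j|^2(\frac13+O(k^2))$, \eqref{eq:average} yields
\[
 \frac32\Gamma=\frac\epsilon{45}\sum_js_jm_j+O(\epsilon^2+k)\sum_jm_j .
\]
This is nonzero if $\epsilon$ is small and $k\ll\epsilon^2$.
\hfill$\square$

\section{Sharp estimates for the ordering error}\label{sec:ordering}

We first state the upper and lower bounds. Their proofs follow in the
next two subsections.

\subsection{The main results}

\begin{theorem}[The upper bound]\label{thm:upper}
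Let $\nu$ be admissible for the mesh. There is $C_0$, depending only on
$L,\kappa,\nu$, with the following property. Let $u$ be a real or complex
solution on $[0,t_*)$, $t_*\le\infty$, and put $M=\E_{\nu,t_*}(u)$. If
$C_0h^{1/2}M^2e^{C_0M^2}\le\frac12$, then $u_h$ exists on $[0,t_*)$ and
\[
 \E_{\nu,t_*}(\Cd_h)\le C_0h^{1/2}M^2e^{C_0M^2}.
\]
\end{theorem}

Combining this with Lemma~\ref{lem:solution} gives the following
estimates in terms of the datum. Part (i) is \eqref{eq:headline}.

\begin{corollary}[Balls of data]\label{cor:balls}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item Let $0\le\nu<\lambda$. There are $r,C>0$ such that
 $\E_\nu(\Cd_h)\le Ch^{1/2}\norm{u_0}_H^2$ for all meshes and all real or
 complex data with $\norm{u_0}_H\le r$.
\item Let $0\le\nu<-s(A)$ and $R<9\pi/(2L)$. The same estimate holds for
 real data with $\norm{u_0}_H\le R$ and $h\le h_0$. Here $C$ and $h_0>0$
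 depend also on $R$.
\item Let $R,t_*<\infty$. Then
 $\E_{0,t_*}(\Cd_h)\le Ch^{1/2}\norm{u_0}_H^2$ for real data with
 $\norm{u_0}_H\le R$ and $h\le h_0$. Here $C$ and $h_0>0$ depend also on
 $R$ and $t_*$.
\end{enumerate}
\end{corollary}

\begin{theorem}[The lower bound]\label{thm:lower}
Let $\kappa>1$. There are $c,r,n_0>0$, depending only on $L$ and
$\kappa$, with the following property. For each integer $n\ge n_0$ there
are a mesh with $2n$ elements and ratio at most $\kappa$, a real
$f\in X_h$ with $\norm f_H\le1$, and a time $t_n\le h^2$ such that
\[
 \norm{\Cd_h(t_n)}_H\ge ch^{1/2}\varepsilon^2
 \qquad\text{for }u_0=\varepsilon f,\quad 0<\varepsilon\le r .
\]
\end{theorem}

Thus, for every $\kappa>1$, the factor $h^{1/2}$ in
Corollary~\ref{cor:balls} cannot be replaced by any $o(h^{1/2})$, however
small the ball and however short the time interval.

\begin{remark}[Large data]
For $\nu>0$, some bound on $R$ is needed in (ii). The solution of
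$z''+z^2/2=c_*>0$ with $z(0)=z'(0)=0$ is periodic, with period
proportional to $c_*^{-1/4}$. If the period is $L$, then $z$ is a
stationary solution of \eqref{eq:pde}. Compare~\cite{DN}. It does not
belong to $X_h$, whereas $v-v_h$ decays. So $\Cd_h(t)$ cannot tend to
zero for $u_0=z$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:upper}}
All norms in time are taken over $(0,t_*)$, and sources are extended by
zero beyond $t_*$. On the interval of existence of $u_h$, the four mild
equations give
\begin{equation}\label{eq:mild}
 \Cd_h=(\KK-\KK_h)\N(u)+\KK_h\big(\N(u)-\N(u_h)\big).
\end{equation}

\emph{Step 1: the first term.} Put $Q=h^{-2}$ and $w=J_Qu$. By
\eqref{eq:high},
\[
 \norm{\N(u)-\N(w)}_{L^2_\nu V^*}\le C\norm{(u-w)(u+w)}_{L^2_\nu L^2}
 \le CQ^{-1/4}M(M+M^2).
\]
We have $w'''=Q(u-w)$, so $w(t)\in D(A)\cap H^4$ for almost every $t$.
The boundary conditions then give $\N(w)\in L^2_\nu D(A)$. On $D(A)$ the
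Gagliardo--Nirenberg inequalities read
\[
 \norm{w'}_3\le C\norm w_2^{2/3}\norm{w'''}_\infty^{1/3},\qquad
 \norm{w''}_6\le C\norm w_2^{1/3}\norm{w'''}_\infty^{2/3}.
\]
Since $(w^2)'''=2ww'''+6w'w''$, they imply
$\norm{\N(w)}_{H^2}\le C\norm w_2\norm{w'''}_\infty$. By \eqref{eq:high}
again,
\[
 \norm{\N(w)}_{L^2_\nu H^2}\le CQ^{3/4}M(M+M^2).
\]
Apply the forced estimates to $\N(u)-\N(w)$ and Lemma~\ref{lem:smooth} to
$\N(w)$. Since $Q^{-1/4}=h^2Q^{3/4}=h^{1/2}$, we obtain
\[
 \E_{\nu,t_*}\big((\KK-\KK_h)\N(u)\big)\le Ch^{1/2}M^2(1+M).
\]

\emph{Step 2: the second term.} Put $\eta=v-v_h$. Then
$\E_\nu(\eta)\le CM$, and $\norm\eta_{L^2_\nu L^\infty}\le Ch^{1/2}M$ by
Theorem~\ref{thm:linear}. Since $u-u_h=\eta+\Cd_h$,
\[
 u^2-u_h^2=\eta(2u-\eta)+\Cd_h(2u-2\eta-\Cd_h).
\]
The first summand is at most $Ch^{1/2}M^2$ in $L^2_\nu L^2$. Let
$\Theta(t)=\E_{\nu,t}(\Cd_h)$. By \eqref{eq:mild} and the discrete forced
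estimate,
\[
 \Theta(t)^2\le ChM^4(1+M)^2
 +C\int_0^t\big(|u|_1^2+|\eta|_1^2+|\Cd_h|_1^2\big)\Theta(s)^2\,ds .
\]
As long as $\Theta\le1$, the integral of the bracket is at most $CM^2+1$.
Gronwall's inequality then gives $\Theta\le C_0h^{1/2}M^2e^{C_0M^2}$,
which is at most $1/2$ by hypothesis. The function $\Theta$ is continuous
and starts from zero. So the bound persists. It keeps
$u_h=u-\eta-\Cd_h$ bounded in $H$, and $u_h$ exists up to $t_*$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower}}
Fix the mesh, $\omega$, $\phi$ and $\tilde\phi$ of
Proposition~\ref{prop:trapped}. They depend only on $\kappa$.

\emph{Step 1: transfer to the interval.} Map $[\xi_{-n},\xi_n]$ onto
$[0,L]$ by $x=x_*+\ell\xi$. The image mesh has $2n$ elements, and
$\ell\le h\le\kappa\ell$. Let $\phi_n\in X_h$ be the function
$\ell^{-1/2}\phi((x-x_*)/\ell)$, with its values and slopes at the two end
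nodes replaced by zero. The change is exponentially small in $n$. Define
$\tilde\phi_n$ in the same way. Put $\Omega=\omega\ell^{-3}$ and
$\rho_*=\rho(x_*)$. We claim that
\begin{equation}\label{eq:quasi}
 \norm{A_h\phi_n-i\Omega\phi_n}_H
 +\norm{A_h^*\tilde\phi_n+2i\Omega\tilde\phi_n}_H\le C\ell^{-2}.
\end{equation}
For $\psi\in X_h$,
\begin{align*}
 \ip{A_h\phi_n-i\Omega\phi_n}\psi
 ={}&\rho_*\int_0^L(\phi_n''\bar\psi'-i\Omega\phi_n\bar\psi)\\
 &+\int_0^L\phi_n''\bar\psi
 +\int_0^L(x-x_*)(\phi_n''\bar\psi'-i\Omega\phi_n\bar\psi).
\end{align*}
Extend $\psi$ to the line by zero nodal data outside $[0,L]$. By
\eqref{eq:eigen}, the first integral is $\norm\psi_H$ times an
exponentially small factor. The other two are
$O(\ell^{-2}\norm\psi_H)$, by the decay of $\phi$ and an inverse
estimate. The same computation applies to
$A_h\tilde\phi_n-2i\Omega\tilde\phi_n$. Since $\tilde\phi_n\in H_0^2$,
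integration by parts gives
\[
 \ip{(A_h+A_h^*)\tilde\phi_n}\psi=-3\int_0^L\tilde\phi_n'\bar\psi'
 =O(\ell^{-2}\norm\psi_H).
\]
This proves \eqref{eq:quasi}.

\emph{Step 2: the discrete resonance.} Multiply $\phi$ by a small fixed
constant so that $f=\phi_n+\bar\phi_n$ has $\norm f_H\le1$. Let
$u_0=\varepsilon f$ and $0\le t\le t_n=\delta\ell^2$, where $\delta\le1$
is fixed below. For small $r$, Lemma~\ref{lem:solution}(i) and
Corollary~\ref{cor:balls}(i) give $\norm{u_h}_H\le C\varepsilon$. The
inverse estimates give
\[
 \norm{(y\tilde y)'}_H\le C\ell^{-3/2}\norm y_H\norm{\tilde y}_H,
 \qquad y,\tilde y\in X_h .
\]
Hence $z_h=u_h-v_h$ satisfies
$\norm{z_h(t)}_H\le C\varepsilon^2\delta\ell^{1/2}$. Put
$Y(t)=e^{i\Omega t}\phi_n+e^{-i\Omega t}\bar\phi_n$. By \eqref{eq:quasi}
and Duhamel's formula, $\norm{v_h-\varepsilon Y}_H\le C\varepsilon\delta$.
Therefore
\[
 \norm{\N(u_h)-\varepsilon^2\N(Y)}_H\le C\varepsilon^2\delta\ell^{-3/2}.
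\]
Use \eqref{eq:quasi} once more, together with
$\partial_tz_h=A_hz_h+\Pi_h\N(u_h)$. We obtain
\[
 \frac d{dt}\Big(e^{-2i\Omega t}\ip{z_h}{\tilde\phi_n}\Big)
 =\varepsilon^2e^{-2i\Omega t}\ip{\N(Y)}{\tilde\phi_n}
 +O(\varepsilon^2\delta\ell^{-3/2}).
\]
The part of the first term that does not depend on $t$ is
\[
 \varepsilon^2\ip{\N(\phi_n)}{\tilde\phi_n}
 =-\tfrac12\varepsilon^2\ell^{-3/2}(\rho_*\Gamma+O(\ell)).
\]
The other parts carry the factors $e^{-2i\Omega t}$ and
$e^{-4i\Omega t}$. Their integrals are
$O(\varepsilon^2\ell^{-3/2}/\Omega)=O(\varepsilon^2\ell^{3/2})$. Thus
\[
 \Big|\ip{z_h(t_n)}{\tilde\phi_n}\Big|
 \ge\varepsilon^2\ell^{1/2}\big(\tfrac12L|\Gamma|\delta-C\delta^2-C\ell\big).
\]
Fix $\delta$ small, and then take $n$ large. Since $\Gamma\ne0$, we get
$\norm{z_h(t_n)}_H\ge c\varepsilon^2\ell^{1/2}$.

\emph{Step 3: the continuous correction is smaller.} By interpolation,
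$\norm{J_Qu}_\infty\le CQ^{1/6}\norm u_H$. Hence \eqref{eq:forced} and
\eqref{eq:high} give
\[
 \norm{(u-v)(t_n)}_H\le C\varepsilon\norm u_{L^2(0,t_n;L^\infty)}
 \le C\varepsilon^2\big(Q^{-1/4}+\ell Q^{1/6}\big).
\]
For $Q=\ell^{-12/5}$ the right side is $C\varepsilon^2\ell^{3/5}$. Since
$\Cd_h=(u-v)-z_h$ and $\ell\ge h/\kappa$, the theorem follows for large
$n$.\hfill$\square$

\end{document}
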